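\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of Shannon's entropy power inequality\\
and of the conditions for equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gavalakis and Kontoyiannis recently showed that, among all random variables with finite differential entropy, only Gaussians achieve equality in Shannon's Entropy Power Inequality (EPI). We give a short, self-contained proof of their theorem, covering both the inequality and the case of equality. It is a variant of Rioul's transport argument that applies directly to arbitrary densities: Each variable is mapped to a Gaussian through its distribution function, and the arithmetic-geometric mean inequality is integrated along the lines on which the sum is constant. There is no smoothing, truncation or passage to a limit, and neither Fisher information nor Cram\'er's theorem is used. One more paragraph gives the result in every dimension.
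\end{abstract}

\section{Introduction and main results}

\subsection{Shannon's Entropy Power Inequality}

Let $X$ and $Y$ be independent real random variables and let $\lambda\in(0,1)$. In the form due to Lieb~\cite{lieb}, the entropy power inequality (EPI) of Shannon~\cite{shannon} reads
\begin{equation}\label{EPI}
h(\sqrt{\lambda}X+\sqrt{1-\lambda}Y)\geq \lambda h(X)+(1-\lambda)h(Y).
\end{equation}
Here $h(X)=-\int f\log f\in[-\infty,\infty]$ is the differential entropy, in nats, of a random variable $X$ with density $f$. Following~\cite{GK}, we put $h(X)=-\infty$ if there is no density or if the integral is undefined. The right-hand side of~\eqref{EPI} is read as $-\infty$ as soon as one of its terms is $-\infty$.

The classical proof, by Stam~\cite{stam} and Blachman~\cite{blachman}, adds Gaussian noise to $X$ and $Y$ and differentiates their entropies using de Bruijn's identity, a step which Barron~\cite{barron} made rigorous for variables with finite variance. Lieb~\cite{lieb} obtained~\eqref{EPI} as a limit of sharp Young inequalities, and this limit loses track of the case of equality. Rioul~\cite{rioul} found a brief proof by transport, which identifies the extremizers when the densities are positive and continuous and the variances are finite. Such assumptions are not easily removed by approximation: Bobkov and Chistyakov~\cite{BC} constructed a random variable whose entropy is finite, but becomes infinite when any amount of Gaussian noise is added.

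The definitive statement is due to Gavalakis and Kontoyiannis:

\begin{theorem}[{EPI, \cite[Theorem~5]{GK}}]\label{main}
Inequality~\eqref{EPI} holds for all independent real random variables $X,Y$ and all $\lambda\in(0,1)$. When $h(X)$ and $h(Y)$ are both finite, it is an equality precisely when $X$ and $Y$ are Gaussian with a common variance.
\end{theorem}

Their proof follows Stam's. It first uses submodularity of entropy and truncation to show that entropy is continuous under Gaussian perturbation. It then extends de Bruijn's identity to variables with no finite moments, and it concludes with the Fisher information inequality, the equality case of that inequality, and Cram\'er's decomposition theorem. The only other proof at this level of generality that we know of, in~\cite{EGK}, takes the same route. This raises the question: {\em Can Theorem~\ref{main} be proved without perturbing $X$ and $Y$ at all?}

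We show in Section~\ref{proofsec} that it can. The proof rests on a single estimate for an integral along a line (Lemma~\ref{linelemma}), from which the theorem follows via the bound $\log z\leq z-1$. The only tools are Fubini's theorem, the calculus of absolutely continuous functions of one variable, and the continuity of the convolution of a bounded function with an integrable one. The continuity theorem and the general de Bruijn identity of~\cite{GK}, which have their own interest, are neither used nor reproved.

The closest earlier work is Rioul's. The combination of monotone maps, a rotation and the arithmetic-geometric mean inequality is taken from~\cite{rioul}, and it appears earlier in Barthe's proof of the sharp Young inequality~\cite{barthe}. Also from~\cite{rioul} is the observation that equality forces two independent derivatives to coincide, and hence to be constant. The maps in~\cite{rioul} go from the Gaussian to $X$ and $Y$. Ours go the other way, a direction that Rioul used in~\cite[Section~VI]{rioulOT}, for positive continuous densities, to derive a ``reverse EPI'' equivalent to~\eqref{EPI}.

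We add three things to these ideas. First, the map {\em to} the Gaussian is locally absolutely continuous for every density, and the argument can be arranged so that this map never has to be inverted. Second, we compare log-densities pointwise and take a single expectation at the end, so that no auxiliary entropy has to be shown to exist. Third, for general densities Rioul's constant-derivative condition does not imply Gaussianity, because the support may have gaps (see Remark~\ref{gapremark}). We exclude these by using the equality condition also at points where the densities vanish.

\subsection{Random vectors}

El Fartass, Gavalakis and Kontoyiannis recently carried the method of~\cite{GK} over to $\R^d$. With the same conventions for the entropy, they proved:

\begin{theorem}[{\cite[Theorem~1.3]{EGK}}]\label{vector}
Inequality~\eqref{EPI} holds for all independent random vectors $X,Y$ in $\R^d$ and all $\lambda\in(0,1)$. When $h(X)$ and $h(Y)$ are both finite, it is an equality precisely when $X$ and $Y$ are Gaussian with a common covariance matrix.
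\end{theorem}

In Section~\ref{vectorsec} we deduce this from the same one-dimensional lemma. As in~\cite{rioul}, we use the triangular maps of Knothe~\cite{knothe} and Rosenblatt~\cite{rosenblatt}, but we never differentiate them with respect to the conditioning variables. The case of equality reduces to one-dimensional projections.

\section{Proof of the EPI and of the equality conditions}\label{proofsec}

Throughout, we write
$$a=\sqrt{\lambda},\qquad b=\sqrt{1-\lambda},\qquad S=aX+bY,$$
and $\varphi,\Phi$ denote the standard Gaussian density and distribution function. Densities are taken to be Borel and finite everywhere.

Let $X,Y$ be independent with densities $f,g$, and let $p$ be the density of $S$. If $F$ is the distribution function of $X$, then $F(X)$ is uniform on $(0,1)$, so $X$ lies almost surely in the open interval $I=\{x:0<F(x)<1\}$. Define
$$u(x)=\Phi^{-1}(F(x)),\qquad x\in I.$$
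Then $u$ is nondecreasing, it maps $I$ onto $\R$, and $U=u(X)$ is standard Gaussian. Since $F$ is absolutely continuous and $\Phi^{-1}$ is smooth, $u$ is locally absolutely continuous on $I$, with derivative
\begin{equation}\label{uprime}
u'=f/\varphi(u)
\end{equation}
almost everywhere. We use~\eqref{uprime} as the definition of $u'$ on all of $I$. Define $J$, $v$ and $V=v(Y)$ from $Y$ in the same way.

Finally, let
\begin{equation}\label{kdef}
k(x,y)=f(x)^{b^2}g(y)^{a^2}e^{ab\,u(x)v(y)},\qquad (x,y)\in I\times J,
\end{equation}
with $k=0$ outside $I\times J$. In the orthogonal coordinates $(s,t)$ given by
\begin{equation}\label{coords}
x=as+bt,\qquad y=bs-at,
\end{equation}
we have $ax+by=s$, and the integral of $k$ along this line is
$$K(s)=\int_{\R}k(as+bt,\,bs-at)\,dt.$$

\begin{lemma}\label{linelemma}
For any independent real random variables $X,Y$ with densities:
\begin{enumerate}
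\item[(i)] $K(s)\leq 1$ for every $s\in\R$.
\item[(ii)] If $K(S)=1$ almost surely, then $X$ and $Y$ are Gaussian with a common variance.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $s$ and let $x,y$ depend on $t$ as in~\eqref{coords}. On the (possibly empty) open interval $T$ of those $t$ for which $(x,y)\in I\times J$, the function
$$w(t)=b\,u(x)-a\,v(y)$$
is locally absolutely continuous, with $w'=b^2u'(x)+a^2v'(y)$ almost everywhere. Since $a^2+b^2=1$, expanding the square gives $\varphi(w)=\varphi(u)^{b^2}\varphi(v)^{a^2}e^{ab\,uv}$, and so, by~\eqref{uprime},
$$k(x,y)=\varphi(w)\,u'(x)^{b^2}v'(y)^{a^2}.$$
The weighted arithmetic-geometric mean inequality now yields
\begin{equation}\label{amgm}
K(s)\leq\int_T\varphi(w)\big[b^2u'(x)+a^2v'(y)\big]\,dt
=\int_T\frac{d}{dt}\Phi(w(t))\,dt\leq 1.
\end{equation}

(ii) By assumption, $K(s)=1$ for almost every $s$ with $p(s)>0$. For such $s$ the first inequality in~\eqref{amgm} is an equality, and since $\varphi(w)>0$, this forces $u'(x)=v'(y)$ for almost every $t\in T$. By Fubini's theorem,
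\begin{equation}\label{rigid}
u'(x)=v'(y)\quad\text{for Lebesgue-a.e.\ $(x,y)\in I\times J$ with $p(ax+by)>0$.}
\end{equation}

In particular, $u'(X)=v'(Y)$ almost surely. These two variables are independent, so both are almost surely equal to a constant $c<\infty$. Thus $u'=c$ almost everywhere on $I\cap\{f>0\}$, while $u'=0$ on the rest of $I$. Hence $u$ is Lipschitz, and as it tends to $\pm\infty$ at the ends of $I$, we must have $I=\R$. Likewise, $J=\R$.

Moreover, $f=u'\varphi(u)$ is essentially bounded. So $p$, being the convolution of a bounded density with another density, may be taken continuous, and it is then positive on some nonempty open interval $H$. Given any $x_0\in\R$, choose nonempty open intervals $A\ni x_0$ and $B$ with $aA+bB\subset H$. By~\eqref{rigid} and Fubini's theorem, there is a $y\in B$ such that $u'(x)=v'(y)$ for almost every $x\in A$. So $u$ is affine near every point, and therefore affine on $\R$. Its slope is $c$, and $c>0$ because $u$ is onto. The same applies to $v$. We conclude that $X=(U-u(0))/c$ and $Y=(V-v(0))/c$ are Gaussian with variance $1/c^2$.
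\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $h(X),h(Y)>-\infty$. This means that the densities $f,g$ exist, and that $-\log f(X)$ and $-\log g(Y)$ have integrable negative parts. The random variable
$$L=\frac{p(S)\,k(X,Y)}{f(X)\,g(Y)}$$
is almost surely positive and finite. Since $k(x,y)$ vanishes wherever $f(x)g(y)$ does, the change of variables~\eqref{coords} and Lemma~\ref{linelemma}(i) give
$$\E L=\iint p(ax+by)\,k(x,y)\,dx\,dy=\int p(s)K(s)\,ds=\E K(S)\leq1.$$
Substituting~\eqref{kdef} into the inequality $\log L\leq L-1$ and rearranging, we obtain, almost surely,
\begin{equation}\label{pointwise}
-\log p(S)\geq-\lambda\log f(X)-(1-\lambda)\log g(Y)+ab\,UV+1-L.
\end{equation}
Every term on the right has an integrable negative part, so the integral defining $h(S)$ exists in $(-\infty,\infty]$. Also $\E[UV]=0$, because $U$ and $V$ are independent standard Gaussians. Taking expectations,
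\begin{equation}\label{deficit}
h(S)\geq\lambda h(X)+(1-\lambda)h(Y)+\E[1-K(S)].
\end{equation}
Since $K\leq1$, this proves~\eqref{EPI}, including when $h(X)$ or $h(Y)$ is $+\infty$.

If $h(X),h(Y)$ are finite and~\eqref{EPI} is an equality, then~\eqref{deficit} shows that $K(S)=1$ almost surely, and by Lemma~\ref{linelemma}(ii) $X$ and $Y$ are Gaussian with a common variance. Conversely, in that case $S$ is also Gaussian with this variance, and all three entropies agree.
\end{proof}

\begin{remark}\label{gapremark}
The last paragraph of the proof of Lemma~\ref{linelemma} is needed. Let $X$ and $Y$ be independent copies of $Z+\mathrm{sign}(Z)$, with $Z$ standard Gaussian. Their entropies are finite and $u'(X)=v'(Y)=1$ almost surely, yet they are not Gaussian. What rules them out is that~\eqref{rigid} also constrains $u'$ on the gap $(-1,1)$, where $f$ vanishes.
\end{remark}

\section{Proof of the EPI for random vectors}\label{vectorsec}

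\begin{proof}[Proof of Theorem~\ref{vector}]
Assume again that $h(X),h(Y)>-\infty$. Write $x^i=(x_1,\ldots,x_i)$, and choose versions of the densities that factor as
$$f(x)=\prod_{i=1}^d f_i(x_i|x^{i-1}),\qquad g(y)=\prod_{i=1}^d g_i(y_i|y^{i-1}),$$
where $f_i,g_i$ are Borel and are probability densities in their first argument for every value of the second. Let $u_i(x^i)$, $v_i(y^i)$ and $k_i(x^i,y^i)$ be the functions constructed in Section~\ref{proofsec} from the pair $f_i(\cdot|x^{i-1})$, $g_i(\cdot|y^{i-1})$. They are Borel, because the conditional distribution functions are. For each $i$, the variables $U_i=u_i(X^i)$ and $V_i=v_i(Y^i)$ are independent standard Gaussians. Put
$$k=\prod_{i=1}^d k_i,\qquad K(s)=\int_{\R^d}k(as+bt,\,bs-at)\,dt,\quad s\in\R^d.$$
In this integral, $t_i$ appears neither in $k_1,\ldots,k_{i-1}$ nor in the conditioning variables of $k_i$. Integrating over $t_d,t_{d-1},\ldots,t_2$ in turn, and applying Lemma~\ref{linelemma}(i) each time, gives
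$$K(s)\leq K_1(s_1)\leq1,$$
where $K_1$ is the function in Lemma~\ref{linelemma} for the pair $(X_1,Y_1)$. The derivation of~\eqref{pointwise} and~\eqref{deficit} is unchanged, except that $\sum_iU_iV_i$ replaces $UV$. Hence
$$h(S)\geq\lambda h(X)+(1-\lambda)h(Y)+\E[1-K_1(S_1)],$$
which proves~\eqref{EPI}.

Suppose that $h(X),h(Y)$ are finite and that equality holds. Then $K_1(S_1)=1$ almost surely, so $X_1$ and $Y_1$ are Gaussian with a common variance by Lemma~\ref{linelemma}(ii), which requires nothing of their entropies. Applying the same orthogonal map to $X$ and $Y$ changes none of the three entropies. Therefore, $\langle\theta,X\rangle$ and $\langle\theta,Y\rangle$ are Gaussian with a common variance for every unit vector $\theta$, that is, $X$ and $Y$ are Gaussian with a common covariance matrix. The converse holds as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{barron}
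A.R. Barron.
Monotonic central limit theorem for densities.
Technical Report 50, Department of Statistics, Stanford University, 1984.

\bibitem{barthe}
F. Barthe.
Optimal Young's inequality and its converse: A simple proof.
{\em Geom. Funct. Anal.}, 8(2):234--242, 1998.

\bibitem{blachman}
N.M. Blachman.
The convolution inequality for entropy powers.
{\em IEEE Trans. Inform. Theory}, 11(2):267--271, 1965.

\bibitem{BC}
S.G. Bobkov and G.P. Chistyakov.
Entropy power inequality for the R\'enyi entropy.
{\em IEEE Trans. Inform. Theory}, 61(2):708--714, 2015.

\bibitem{EGK}
N. El Fartass, L. Gavalakis, and I. Kontoyiannis.
$L^1$ stability of the entropy power inequality in $\R^d$ without moment assumptions.
arXiv:2611.27790, 2026.

\bibitem{GK}
L. Gavalakis and I. Kontoyiannis.
Conditions for equality and stability in Shannon's and Tao's entropy power inequalities.
arXiv:2509.14021, 2025.

\bibitem{knothe}
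H. Knothe.
Contributions to the theory of convex bodies.
{\em Michigan Math. J.}, 4(1):39--52, 1957.

\bibitem{lieb}
E.H. Lieb.
Proof of an entropy conjecture of Wehrl.
{\em Comm. Math. Phys.}, 62(1):35--41, 1978.

\bibitem{rioulOT}
O. Rioul.
Optimal transportation to the entropy-power inequality.
arXiv:1701.08534, 2017.

\bibitem{rioul}
O. Rioul.
Yet another proof of the entropy power inequality.
{\em IEEE Trans. Inform. Theory}, 63(6):3595--3599, 2017.

\bibitem{rosenblatt}
M. Rosenblatt.
Remarks on a multivariate transformation.
{\em Ann. Math. Statist.}, 23(3):470--472, 1952.

\bibitem{shannon}
C.E. Shannon.
A mathematical theory of communication.
{\em Bell System Tech. J.}, 27:379--423, 623--656, 1948.

\bibitem{stam}
A.J. Stam.
Some inequalities satisfied by the quantities of information of Fisher and Shannon.
{\em Information and Control}, 2(2):101--112, 1959.

\end{thebibliography}

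\end{document}
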